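\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof that good election rules with\\ more than three candidates are Borda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maskin \cite{maskin} relaxed Arrow's independence condition \cite{arrow} to the MIIA condition, under which the result between two candidates may depend on how far apart each voter ranks them. Gendler showed that anonymous, neutral rules satisfying MIIA need not be Borda rules when there are three candidates \cite{three}, but must be when there are four or more \cite{four}, provided in the case of an infinite electorate that the rule is measurable.

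We give a short, self-contained proof of the second result, for every finite electorate and every atomless one. All numbers of candidates from four upwards are handled together. The infinite case reduces to one well-chosen halving of an election, and the finite case to a greedy splitting lemma and a few identities on at most six voters.
\end{abstract}

\section{Introduction}

We work in the setting of Gendler \cite{four}. The candidates form a set $C=\{c_1,\dots,c_k\}$, and $k\geq 4$ throughout.

The set of voters $V$ is of one of two kinds. In the \emph{finite case}, $|V|=n\geq1$ and $\nu$ is the counting measure. In the \emph{infinite case}, $V$ carries an atomless probability measure $\nu$. By a theorem of Sierpi\'nski \cite{sierpinski}, each measurable $X\subset V$ then has measurable subsets of every measure in $[0,\nu(X)]$.

A \emph{ballot} is a bijection $r:C\to\{0,\dots,k-1\}$, with larger values for better candidates, and $\mathfrak R$ is the set of ballots. An \emph{election} is a measurable map $e:V\to\mathfrak R$. A \emph{Social Welfare Function} (SWF) $F$ assigns a weak ordering of $C$ to every election. Thus the unrestricted domain condition, called U in \cite{four}, is part of our definition.

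For $i\neq j$, the gap $\pi_{i,j}(r)=r(c_i)-r(c_j)$ ranges over
\[
D=\{\pm1,\pm2,\dots,\pm(k-1)\}.
\]
Let $A$ be the set of measurable maps $V\to D$, which we call \emph{relative elections}. An election $e$ gives the relative election $\pi_{i,j}(e)=\pi_{i,j}\circ e$. We record the \emph{result} between $c_i$ and $c_j$ as $1$, $0$ or $-1$, according as $F(e)$ puts $c_i$ above, level with or below $c_j$.

\section{Conditions on SWFs}

The central condition is due to Maskin \cite{maskin}. We use it, and the other conditions, in the forms given in \cite{four}.

\begin{defn}[Modified independence -- MIIA]
For all $i\neq j$ there is a function $f_{i,j}:A\to\{1,0,-1\}$ such that, in every election $e$, the result between $c_i$ and $c_j$ is $f_{i,j}(\pi_{i,j}(e))$.
\end{defn}

\begin{defn}[Anonymity -- A]
$F(e)$ depends only on the tally $\tau(e)=(\nu(e^{-1}(r)))_{r\in\mathfrak R}$. We write $F=F'\circ\tau$.
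\end{defn}

\begin{defn}[Neutrality -- N]
Relabelling the candidates on every ballot by a permutation of $C$ relabels the final ordering by the same permutation.
\end{defn}

These conditions reduce $F$ to a single function on $A$. The reduction comes from \cite{three,four}, and we include its proof. The \emph{distribution} of $a\in A$ is the list of measures $\nu(a^{-1}(d))$ for $d\in D$.

\begin{lem}\label{reduction}
If $F$ satisfies MIIA, A and N, then all the $f_{i,j}$ are the same function $f$, and:
\begin{enumerate}
\item[\textup{(F1)}] $f(a)$ depends only on the distribution of $a$;
\item[\textup{(F2)}] $f(-a)=-f(a)$;
\item[\textup{(F3)}] if $a,b,a+b\in A$ and $\{f(a),f(b)\}\neq\{1,-1\}$, then $f(a+b)=\sgn(f(a)+f(b))$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $d\in D$ fix a ballot $r_d$ with $\pi_{1,2}(r_d)=d$, and for $a\in A$ put $e_a(v)=r_{a(v)}$. Then $\pi_{1,2}(e_a)=a$. Relabelling $c_1,c_2$ as $c_i,c_j$ in $e_a$ shows that $f_{i,j}(a)=f_{1,2}(a)$. The tally of $e_a$ depends only on the distribution of $a$, which gives (F1), and $\pi_{2,1}(e_a)=-a$, which gives (F2).

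If $p,q,p+q\in D$, then the integers $p+q$, $q$, $0$ are distinct and differ by at most $k-1$. A translate of them therefore lies in $\{0,\dots,k-1\}$, so some ballot has $\pi_{1,2}=p$ and $\pi_{2,3}=q$. Fixing one such ballot for each $(p,q)$, we obtain an election in which $\pi_{1,2}$, $\pi_{2,3}$ and $\pi_{1,3}$ are $a$, $b$ and $a+b$. Now (F3) is the transitivity of its final ordering.
\end{proof}

From here on, $F$ satisfies MIIA, A and N, and $f$ is the function of Lemma \ref{reduction}. Two optional conditions say that support helps a candidate.

\begin{defn}[Pareto -- P]
$f(a)=1$ whenever $a(v)>0$ for all $v$.
\end{defn}

\begin{defn}[Positive Responsiveness -- PR]
$f(a)\geq f(b)$ whenever $a(v)\geq b(v)$ for all $v$.
\end{defn}

Finally we define the rules to be characterised.

\begin{defn}[Borda rules]
The \emph{Borda total} of a candidate $c$ in an election $e$ is $\int_V e(v)(c)\,d\nu(v)$. For $w\in\{1,0,-1\}$, the rule $B_w$ orders the candidates by $w$ times their Borda totals. We call $B_1$ the positive Borda rule, $B_{-1}$ the negative Borda rule and $B_0$ the tie rule.
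\end{defn}

The \emph{score} of $a\in A$ is $\sigma(a)=\int_V a\,d\nu$. The Borda totals of $c_i$ and $c_j$ differ by $\sigma(\pi_{i,j}(e))$, so $F=B_w$ exactly when $f(a)=w\sgn\sigma(a)$ for all $a$. We call $F$ \emph{Borda-determined} if $f(a)$ depends only on $\sigma(a)$.

\section{Tools for evaluating relative SWFs}

A relative election $a$ is a \emph{tie} if $f(a)=0$. It is \emph{symmetric} if $a$ and $-a$ have the same distribution, and \emph{short} if all its values lie in $\{\pm1,\pm2\}$. We write $\|a\|=\max_v|a(v)|$.

\begin{lem}\label{tools}
Let $a,b\in A$.
\begin{enumerate}
\item[\textup{(i)}] If $a$ is symmetric, then it is a tie.
\item[\textup{(ii)}] If $a-b$ belongs to $A$ and is a tie, then $f(a)=f(b)$.
\item[\textup{(iii)}] If $a$ and $b$ have the same distribution and $a+b\in A$, then $f(a+b)=f(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), (F1) and (F2) give $f(a)=f(-a)=-f(a)$. For (ii), apply (F3) to $b$ and $a-b$. For (iii), apply (F1) and then (F3).
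\end{proof}

We shall often use the case of (F3) which says that a sum of two ties, if it lies in $A$, is a tie. The fourth candidate matters because it puts $\pm3$ in $D$. This allows the splittings $2=3+(-1)$ and $1=3+(-2)$.

\section{Summary of results}

Section \ref{infinite} treats the infinite case. Theorem \ref{thm:infinite} says that MIIA, A and N force $F$ to be Borda-determined. If $F'$ is also Lebesgue measurable, then $F$ is one of $B_1$, $B_0$ and $B_{-1}$ (Corollary \ref{cor:measurable}). Section \ref{finite} treats the finite case, where MIIA, A and N alone force $F$ to be one of these three rules (Theorem \ref{thm:finite}). In both cases, PR leaves only $B_1$ and $B_0$, and P leaves only $B_1$, with no measurability assumption.

All of these statements are due to Gendler \cite{four}, and his is the only earlier proof that we know. It first treats $k=4$ and then inducts on $k$, using nine lemmas for Theorem \ref{thm:infinite} and nineteen for Theorem \ref{thm:finite}. We assume no result from \cite{three} or \cite{four}, but we take several ideas from \cite{four}:
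\begin{itemize}
\item halving a relative election to make it short, exactly in the infinite case and approximately in the finite case;
\item matching the odd values of one short relative election with the even values of another;
\item the order of the finite proof, which treats score $0$, then score $\pm1$, then the rest, and sets apart the case of a single entry $\pm3$.
\end{itemize}

The savings come from three places. In the infinite case, one particular halving leads directly to a relative election with values $\pm1$, so that ties need no separate study. In the finite case, Lemma \ref{doubles} replaces both the twelve-row table of \cite{four} and its constructions for a single entry $\pm3$. Lastly, Lemma \ref{splitting} handles all $k$ at once and reduces the study of positive scores to short vectors, where a count of odd entries suffices.

\section{More than three candidates and infinitely many voters}\label{infinite}

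In this section $\nu$ is an atomless probability measure.

\begin{thm}\label{thm:infinite}
If $k\geq4$ and $F$ satisfies MIIA, A and N, then $F$ is Borda-determined.
\end{thm}

\begin{proof}
Given $a\in A$, partition $V$ into finitely many measurable pieces on which $a$ is constant. On each piece, write the value of $a$ as $p+q$ with $p,q\in D$. Cut the piece into two sets of equal measure, and let $(b,c)$ be $(p,q)$ on one and $(q,p)$ on the other. Then $a=b+c$, and $b$ and $c$ have the same distribution. We call $b$ a \emph{half} of $a$. By Lemma \ref{tools}(iii),
\begin{equation}\label{eq:half}
f(b)=f(a),\qquad \sigma(b)=\sigma(a)/2.
\end{equation}

First halve using $1=2+(-1)$, $d=(d-1)+1$ for $d\geq2$, and the negatives of these identities. The half satisfies $\|b\|\leq\max(2,\|a\|-1)$. After $k-3$ such halvings we therefore reach a short $a'$. Let $\alpha_d$ be the measure of the set where $a'=d$.

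Now halve $a'$ in a different way. Where $a'=2$, use $3+(-1)$. Divide the set where $a'=1$ into two pieces of equal measure, and use $3+(-2)$ on one and $2+(-1)$ on the other. Treat the values $-2$ and $-1$ likewise, with all signs reversed. The distribution $\beta$ of the resulting half $b$ is
\[
\beta_3=\beta_{-1}=\frac{\alpha_2}{2}+\frac{\alpha_1}{4},\qquad
\beta_{-3}=\beta_{1}=\frac{\alpha_{-2}}{2}+\frac{\alpha_{-1}}{4},\qquad
\beta_2=\beta_{-2}=\frac{\alpha_1+\alpha_{-1}}{4}.
\]
Define $u:V\to\{1,-1\}$ from $b$ by the following table.
\[
\begin{array}{c|rr|rr|rr}
b   & 3 & -1 & -3 & 1  & 2 & -2\\ \hline
u   & 1 & 1  & -1 & -1 & 1 & -1\\
b-u & 2 & -2 & -2 & 2  & 1 & -1
\end{array}
\]
The two columns in each compartment have equal measure, so $b-u$ is symmetric. Hence it has score $0$ and is a tie. By Lemma \ref{tools}(ii) and \eqref{eq:half},
\[
f(u)=f(b)=f(a),\qquad \sigma(u)=\sigma(b)=2^{2-k}\sigma(a).
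\]
Since $u$ takes only the values $\pm1$, its score determines its distribution. So $\sigma(a)$ determines $f(a)$.
\end{proof}

The remaining deductions are the familiar ones from the theory of Cauchy's functional equation. Their counterparts in \cite{four} rest on \cite[Lemma 4.6]{three}.

The scores fill the interval $[1-k,k-1]$, and we have $f=g\circ\sigma$ for an odd function $g$ on this interval. By \eqref{eq:half}, $g(s)=g(s/2)$. So $g$ extends uniquely to an odd function on $\mathbb R$ with $g(2s)=g(s)$.

\begin{lem}\label{additive}
If $g(s)=g(t)$, then $g(s+t)=g(s)$. If $g$ takes the constant value $w$ on a non-empty open interval of positive reals, then $F=B_w$.
\end{lem}

\begin{proof}
Dividing $s$ and $t$ by a power of $2$, we may assume that $(s,t)$ is close to the origin. It is then a convex combination of the four points $\pm(1,1)$ and $\pm(2,-1)$. Partition $V$ into four sets whose measures are the coefficients, and let $(a,b)$ equal the corresponding point on each. Then $a,b,a+b\in A$ have scores $s,t,s+t$, and (F3) gives the first claim.

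By induction $g(ms)=g(s)$ for all positive integers $m$, and so $g(qs)=g(s)$ for all positive rationals $q$. Every positive real has a positive rational multiple in the given interval. Hence $g=w$ on $(0,\infty)$, and $g=w\sgn$ because $g$ is odd.
\end{proof}

\begin{cor}\label{cor:measurable}
If $F'$ is Lebesgue measurable on the simplex of tallies, then $F$ is $B_1$, $B_0$ or $B_{-1}$.
\end{cor}

\begin{proof}
At the tally $\varepsilon$, the result between $c_1$ and $c_2$ is $g(L(\varepsilon))$, where $L(\varepsilon)=\sum_r\varepsilon_r\pi_{1,2}(r)$. The function $L$ is affine and non-constant, and vanishes at the centre of the simplex. Take it as the first of a system of affine coordinates. Fubini's theorem, applied to a small box about the centre, shows that $g$ is measurable on some interval $(0,\eta)$. So $g$ is constant on a measurable set $X\subset(0,\eta)$ of positive measure.

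Steinhaus's theorem \cite{steinhaus} states that $X+X$ contains a non-empty open interval whenever $X\subset\mathbb R$ is measurable with positive measure. By Lemma \ref{additive}, $g$ is constant on this interval, and $F$ is a Borda rule.
\end{proof}

\begin{cor}
If $F$ satisfies PR, then it is $B_1$ or $B_0$. If $F$ satisfies P, then it is $B_1$.
\end{cor}

\begin{proof}
For $-1\leq s<t\leq1$ there are relative elections $a\leq b$ with values $\pm1$ and scores $s$ and $t$. So PR makes $g$ non-decreasing on $[-1,1]$. As $g(1/2)=g(1)$, it is constant on $[1/2,1]$, with value at least $g(0)=0$. Under P, relative elections with values in $\{1,2\}$ show that $g=1$ on $[1,2]$. In each case Lemma \ref{additive} applies.
\end{proof}

As Gendler observed, measurability cannot simply be dropped from Corollary \ref{cor:measurable}. The axiom of choice gives a $\mathbb Q$-linear map $\phi:\mathbb R\to\mathbb R$ with $\phi(1)=1$ and $\phi(\sqrt2)=-1$. Ordering the candidates by $\phi$ of their Borda totals satisfies MIIA, A and N. This rule has $g(1)=1$ and $g(\sqrt2)=-1$, so it is none of the $B_w$.

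\section{More than three candidates and finitely many voters}\label{finite}

Now let $|V|=n$. A \emph{vector} is a list of elements of $D$, of any length, possibly empty. We write $(x,y)$ for the concatenation of $x$ and $y$. Relative elections are the vectors of length $n$, and by (F1) their entries may be rearranged without changing $f$. The words ``short'' and ``symmetric'' and the symbols $\|x\|$ and $\sigma(x)$ apply to vectors of all lengths, $\sigma(x)$ being the sum of the entries.

Up to order, a symmetric vector is a concatenation of \emph{pairs} $(d,-d)$. Every $d\in D$ is $p+q$ for some $p,q\in D$, and then $(d,-d)=(p,-p)+(q,-q)$. So every symmetric vector is a sum of two symmetric vectors.

Exact halving is no longer available, and we use an approximate version. Let
\[
\ell(a)=\sum_v\max(0,|a(v)|-2),
\]
so that $a$ is short exactly when $\ell(a)=0$.

\begin{lem}\label{splitting}
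Every vector $a$ is a sum of two vectors $b$ and $c$ with
\[
\|b\|,\|c\|\leq\max(2,\|a\|-1),\qquad |\sigma(b)-\sigma(c)|\leq\max(1,3-\ell(a)).
\]
If $a$ is short and $\sigma(a)$ is even, we may also take $\sigma(b)=\sigma(c)$.
\end{lem}

\begin{proof}
We split the entries one at a time, keeping track of $\delta=\sigma(b)-\sigma(c)$. Begin with the entries $\pm1$, using $1=2+(-1)$ and $-1=1+(-2)$. Depending on which summand goes to $b$, each changes $\delta$ by $3$ or by $-3$. Alternate these choices, so that $\delta$ ends at $0$ or $3$.

Split each remaining entry, of absolute value $d\geq2$ say, into two non-zero parts of its own sign. We can change $\delta$ by any one of $d-2,d-4,\dots,2-d$. So we can replace $|\delta|$ by a number no larger than $\max(1,|\delta|-(d-2))$. Doing this for each entry in turn gives the stated bounds.

If $a$ is short with even score, it has an even number of entries $\pm1$. The first stage then ends with $\delta=0$, and the entries $\pm2$ leave $\delta$ unchanged.
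\end{proof}

Our first goal is to show that every relative election of score $0$ is a tie. A \emph{double} of a vector $x$ is a vector $x+x'$, where $x'$ is a rearrangement of $x$. Being a vector, a double must have all its entries in $D$. The next lemma lets us double some of the entries of a relative election while splitting the others.

\begin{lem}\label{doubles}
Let $x,y_1,y_2,y_3$ be vectors with $(x,y_i)\in A$ for each $i$ and $y_1+y_2+y_3=0$. If $(x,y_1)$ is not a tie, then there are an index $l$ and a sign $\epsilon\in\{1,-1\}$ such that $f(z,-y_l)=\epsilon$ for every double $z$ of $x$.
\end{lem}

\begin{proof}
Put $t_i=f(x,y_i)$. As $t_1\neq0$, the sums $t_1+t_2$, $t_1+t_3$ and $t_2+t_3$ are not all zero. Choose $i\neq j$ with $t_i+t_j\neq0$, let $\epsilon$ be the sign of this sum, and let $l$ be the third index. For any double $z=x+x'$ we have $(z,-y_l)=(x,y_i)+(x',y_j)$. Now apply (F1) and (F3).
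\end{proof}

\begin{lem}\label{triple}
If $y$ is symmetric and has length $n-3$, then $(3,-2,-1,y)$ is a tie.
\end{lem}

\begin{proof}
Suppose first that $y$ contains the pair $(1,-1)$. Then our relative election is, up to order, $(x,y_1)$ with $x=(3,-2,-1,1,-1)$ and $y_1$ symmetric. Write $-y_1=y_2+y_3$ with $y_2$ and $y_3$ symmetric. Two doubles of $x$ are
\begin{align*}
z&=(3,-2,-1,1,-1)+(-2,3,-1,1,-1)=(1,1,-2,2,-2),\\
z'&=(3,-2,-1,1,-1)+(-1,1,3,-2,-1)=(2,-1,2,-1,-2).
\end{align*}
Here $z'$ is a rearrangement of $-z$. Each $y_l$ is symmetric, so $f(z',-y_l)=-f(z,-y_l)$ for every $l$. By Lemma \ref{doubles}, $(x,y_1)$ is a tie.

For the other cases we use the identity
\begin{equation}\label{eq:cycle}
(3,-2,-1)+(-2,-1,3)=(1,-3,2),
\end{equation}
whose right side is a rearrangement of $-(3,-2,-1)$. If $y$ is empty, then \eqref{eq:cycle} and Lemma \ref{tools}(iii) give $f(3,-2,-1)=-f(3,-2,-1)$, as required.

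Otherwise $y$ contains a pair $(d,-d)$ with $d\geq1$, and we induct on $d$. The case $d=1$ is done. For $d\geq2$, write $y=y'+y''$ with $y'$ and $y''$ symmetric, containing $(1,-1)$ and $(d-1,1-d)$ respectively. Then
\[
(1,-3,2,y)=(3,-2,-1,y')+(-2,-1,3,y'')
\]
is a sum of two ties, and so a tie. Its negative is a rearrangement of $(3,-2,-1,y)$.
\end{proof}

\begin{lem}\label{shortties}
Every short $a\in A$ with $\sigma(a)=0$ is a tie.
\end{lem}

\begin{proof}
Remove as many pairs from $a$ as possible. What remains has score $0$, and uses at most one of the values $\pm1$ and at most one of the values $\pm2$. Replacing $a$ by $-a$ if necessary, it therefore consists of $j\geq0$ copies of $(1,1,-2)$. Two copies together are a sum of two symmetric vectors:
\[
(1,1,-2,1,1,-2)=(3,-2,-3,2,-1,1)+(-2,3,1,-1,2,-3).
\]
So is each removed pair. Thus if $j$ is even, $a$ is a sum of two symmetric vectors, and is a tie. If $j$ is odd, split the last copy as $(1,1,-2)=(3,-2,-1)+(-2,3,-1)$. Then $a$ is a sum of two vectors which are ties by Lemma \ref{triple}.
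\end{proof}

\begin{lem}\label{ties}
Every $a\in A$ with $\sigma(a)=0$ is a tie.
\end{lem}

\begin{proof}
We induct on $\|a\|$. Lemma \ref{shortties} covers $\ell(a)=0$. If $\ell(a)\geq2$, Lemma \ref{splitting} gives $a=b+c$ with $\|b\|,\|c\|<\|a\|$ and $|\sigma(b)-\sigma(c)|\leq1$. These two scores are integers with sum $0$, so both are $0$. Hence $a$ is a sum of two ties.

If $\ell(a)=1$, then after a change of sign we may assume that one entry is $3$ and the others form a short vector of score $-3$. If $-2$ does not occur, then $-1$ occurs at least three times. If $-1$ does not occur, then $-2$ occurs at least twice, and $1$ occurs by parity. Otherwise both $-1$ and $-2$ occur. So up to order $a=(x,y_1)$, where $y_1$ is short with score $0$ and $x$ is the first vector in one of these lines:
\begin{align*}
(3,-1,-1,-1)+(-1,3,-1,-1)&=(2,2,-2,-2),\\
(3,-2,1,-2)+(-2,3,-2,1)&=(1,1,-1,-1),\\
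(3,-2,-1)+(-2,3,-1)&=(1,1,-2).
\end{align*}
In each case the line exhibits a short double $z$ of $x$, of score $0$. By Lemma \ref{splitting}, $-y_1=y_2+y_3$ with $y_2$ and $y_3$ short and of score $0$. Then $(z,-y_l)$ is a tie for every $l$ by Lemma \ref{shortties}, so $a$ is a tie by Lemma \ref{doubles}.
\end{proof}

Combining this with Lemma \ref{tools}(ii) gives
\begin{equation}\label{eq:move}
f(a)=f(b)\quad\text{whenever } a,\ b,\ a-b\in A \text{ and } \sigma(a)=\sigma(b).
\end{equation}
We apply this to the smallest positive score.

\begin{lem}\label{one}
All short relative elections of score $1$ have the same value of $f$.
\end{lem}

\begin{proof}
For $0\leq j<n/2$ define $h_j\in A$ as follows. It begins with $(2,-1)$ if $n$ is even, and with $(1)$ if $n$ is odd. It continues with $j$ pairs $(2,-2)$, and is filled up with pairs $(1,-1)$. Each $h_j$ has score $1$.

For $j\geq1$ we can turn $h_j$ into a rearrangement of $h_0$ by replacing blocks. At the start, use $(2,-1)\mapsto(-1,2)$ if $n$ is even, and $(1,2,-2)\mapsto(-1,1,1)$ if $n$ is odd. On the remaining pairs, use $(2,-2)\mapsto(1,-1)$ and $(1,-1)\mapsto(-1,1)$. Every entry changes by $\pm1$, $\pm2$ or $\pm3$, so $f(h_j)=f(h_0)$ by \eqref{eq:move}.

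Now let $a$ be short with score $1$. It has an odd number $2j+1$ of odd entries, where $0\leq j<n/2$. If $2j+1=n$, then $a$ is a rearrangement of $h_0$. Otherwise we rearrange $h_j$ as follows.
\begin{itemize}
\item If $n$ is even, $h_j$ has $2j+1$ even entries. Put them in the positions of the odd entries of $a$.
\item If $n$ is odd, $h_j$ has $2j$ even entries, and contains both $1$ and $-1$ because $2j+1<n$. Match one odd entry of $a$ with its negative in $h_j$, and the other $2j$ odd entries of $a$ with the even entries of $h_j$.
\end{itemize}
In both cases the even entries of $a$ are matched with odd entries of $h_j$. Short entries of opposite parity differ by $\pm1$ or $\pm3$, and the entries $1$ and $-1$ differ by $2$. So \eqref{eq:move} applies, and $f(a)=f(h_j)=f(h_0)$.
\end{proof}

One induction now completes the proof.

\begin{thm}\label{thm:finite}
Let $V$ be finite, let $k\geq4$, and let $F$ satisfy MIIA, A and N. Then $F$ is $B_1$, $B_0$ or $B_{-1}$. If $F$ satisfies PR, then it is $B_1$ or $B_0$. If $F$ satisfies P, then it is $B_1$.
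\end{thm}

\begin{proof}
Let $w$ be the common value in Lemma \ref{one}. By (F2), it is enough to prove $f(a)=w\sgn\sigma(a)$ when $s=\sigma(a)\geq0$. We induct on $(\sigma(a),\|a\|)$ in lexicographic order. Lemma \ref{ties} covers $s=0$, and Lemma \ref{one} covers short $a$ with $s=1$.

In every other case we write $a=b+c$, where $b,c\in A$ have non-negative scores and precede $a$ in the order. This suffices, since then $f(b)$ and $f(c)$ lie in $\{0,w\}$, at least one of them is $w$, and (F3) gives $f(a)=w$.
\begin{itemize}
\item Suppose $a$ is not short. Lemma \ref{splitting} gives $\|b\|,\|c\|<\|a\|$ and $|\sigma(b)-\sigma(c)|\leq2$. Both scores are integers and are at least $(s-2)/2>-1$, so both lie in $[0,s]$.
\item Suppose $a$ is short and $s\geq2$ is even. Lemma \ref{splitting} gives $\sigma(b)=\sigma(c)=s/2$.
\item Suppose $a$ is short and $s\geq3$ is odd, so that $a$ has an odd number of odd entries. Let $b$ take the values $2,-2,2,\dots$ in turn at the odd entries of $a$, and $-1,1,-1,\dots$ in turn at the even entries. Then $c=a-b$ lies in $A$, and $\sigma(b)\in\{1,2\}$. So both scores lie in $[1,s-1]$.
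\end{itemize}
Hence $F=B_w$. Finally, $w=f(1,\dots,1)$. So P gives $w=1$, while PR gives $w\geq f(-1,\dots,-1)=-w$, that is, $w\geq0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{arrow}
K.~J. Arrow, \emph{Social Choice and Individual Values}, Wiley, New York, 1951.

\bibitem{three}
G.~Gendler, \emph{Non-Borda elections under relaxed IIA conditions}, arXiv:2408.12661, 2024.

\bibitem{four}
G.~Gendler, \emph{Good election rules with more than three candidates are Borda}, arXiv:2411.19407, 2024.

\bibitem{maskin}
E.~Maskin, \emph{Borda's rule and Arrow's independence condition}, Journal of Political Economy \textbf{133} (2025), no.~2.

\bibitem{sierpinski}
W.~Sierpi\'nski, \emph{Sur les fonctions d'ensemble additives et continues}, Fundamenta Mathematicae \textbf{3} (1922), 240--246.

\bibitem{steinhaus}
H.~Steinhaus, \emph{Sur les distances des points dans les ensembles de mesure positive}, Fundamenta Mathematicae \textbf{1} (1920), 93--104.

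\end{thebibliography}

\end{document}
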